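\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bV}{\boldsymbol V}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\avg}{avg}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Failure of the Liouville theorem for the\\ generalized stationary Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

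\begin{abstract}
We show that the Liouville theorem for bounded solutions is false for stationary shear thickening fluids. For every sufficiently large $p$, the unforced power law system in $\R^3$ has a bounded weak solution which vanishes nowhere, is periodic in $x_3$ with mean zero, tends to zero as $x_1^2+x_2^2\to\infty$, and has finite energy per period. This solution is the divergence of a bounded matrix field. For $1<p\le 6$ the same class contains only the zero solution.

\noindent{\bf keywords:} power law fluids, Liouville type theorem, Beltrami flow
\end{abstract}

\section{Introduction}

We study the stationary motion of a power law fluid in $\R^3$,
\begin{equation}\label{pl}
-\dv\big(|D(u)|^{p-2}D(u)\big)+(u\cdot\nabla)u=-\nabla\pi,\qquad \dv u=0 .
\end{equation}
Here $u$ is the velocity, $\pi$ the pressure, $D=D(u)=\frac12(\nabla u+\nabla u^\top)$, and $1<p<\infty$. The choice $p=2$ gives the Navier-Stokes equations, and $p>2$ describes shear thickening fluids.

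Two Liouville problems are classical for $p=2$. One asks whether a solution with finite Dirichlet integral which vanishes at infinity is zero \cite[Remark X.9.4]{gal}; see \cite{zh} for recent progress. The other asks whether a bounded solution is constant. The answer to the second is yes for plane flows and for axisymmetric flows without swirl \cite{knss}, for helical flows \cite{hwx}, and for several classes of periodic flows \cite{bgwx}. Seregin \cite{ser} proved that $u=0$ if $u=\dv\bV$ with a potential $\bV\in BMO$.

For \eqref{pl}, Chae and Wolf \cite{cw} proved a finite energy Liouville theorem when $\frac32\le p\le\frac95$. For $\frac95<p<3$ they proved one under a condition on the potential, later generalized in \cite{ckw}. Plane flows are treated in \cite{bfz}, and flows in a slab, with a nondegenerate law, in \cite{hl}. All these results are affirmative. We know of no earlier example of a nonconstant bounded solution of \eqref{pl}, for any $p$.

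We write $r=(x_1^2+x_2^2)^{1/2}$ and $\Omega=\R^2\times(0,2\pi)$.

\begin{defin}
A divergence free field $u\in W^{1,p}_{loc}\cap L^2_{loc}(\R^3)$ is a weak solution of \eqref{pl} if
\[
\int_{\R^3}\big(|D(u)|^{p-2}D(u)-u\otimes u\big):D(\varphi)\,dx=0
\]
for all divergence free $\varphi\in C_c^\infty(\R^3)$. We denote by $\mathcal C_p$ the set of bounded weak solutions which are $2\pi$-periodic in $x_3$ and satisfy
\[
\int_0^{2\pi}u\,dx_3=0,\qquad \int_\Omega|\nabla u|^p\,dx<\infty .
\]
\end{defin}

For $p\ge\frac95$ weak solutions satisfy the local energy equality \cite[Remark 1.2]{cw}, so they are suitable. Our result is the following.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] \underline{Let $1<p\le6$.} Then $\mathcal C_p=\{0\}$.
\item[(ii)] \underline{Let $p\ge p_0$}, where $p_0$ is a sufficiently large absolute constant. Then $\mathcal C_p$ contains a continuous, helically symmetric solution such that
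\[
c(1+r)^{-s}\le|u(x)|\le C(1+r)^{-s}\qquad\forall x\in\R^3,
\]
with positive constants $s,c,C$ depending on $p$.
\end{itemize}
\end{thm}

Let $\partial_3^{-1}$ be the periodic antiderivative with mean zero. Taking $V_{3k}=\partial_3^{-1}u_k$ and all other entries of $\bV$ zero, we obtain a corollary.

\begin{cor}
For $p\ge p_0$ the system \eqref{pl} has a nonconstant bounded weak solution $u=\dv\bV$ with $\bV\in L^\infty(\R^3)$. Thus the Liouville theorem for bounded solutions and the theorems of \cite{hwx,ser} do not extend to all power law fluids.
\end{cor}

\begin{rem}
Our $p_0$ is very large, and the energy is finite on a period, not on $\R^3$. The finite energy problem in $\R^3$ for $\frac95<p<3$, including the Navier-Stokes case, is not settled here.
\end{rem}

\begin{rem}
The solution is close to the Beltrami field $(\cos x_3,-\sin x_3,0)$ with the slowly decaying amplitude $r^{-s}$. Its streamlines come from infinity. Since $sp$ is large, viscosity has almost no effect on the incoming fluid. The energy dissipated near the axis appears as a loss of head pressure in a thin outgoing wake. This wake displaces the streamlines in a resonant way, and we compensate by adjusting the Beltrami factor of the incoming fluid through an Abel equation. Prescribing that factor on open stream tubes is the Grad--Rubin idea, used for the Euler equations in \cite{eps}. Part (i) is an argument of Saint-Venant type, as in \cite{bgwx,hl}.
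\end{rem}

\section{Proof of Theorem \ref{main}}

Fix a smooth nonincreasing $\zeta_0$ with $\zeta_0=1$ on $(-\infty,1]$, $\zeta_0=0$ on $[2,\infty)$ and $|\zeta_0'|^2\le C\zeta_0(1-\zeta_0)$. Integrals are taken over $\Omega$ unless stated otherwise.

\medskip
\underline{\it The case $1<p\le6$}: Put $\mathcal A=\partial_3^{-1}(u\times e_3)$, so that $\curl\mathcal A=u$, and test with $\curl(\zeta_0(r/T)\mathcal A)$. A partition of unity in $x_3$ shows that this is allowed. Let $e=\int_{T<r<2T}|\nabla u|^p$. On this annulus the $L^p$ norms of $u,\mathcal A,\nabla\mathcal A$ are at most $Ce^{1/p}$, by Poincar\'e's inequality in $x_3$. For $p\ge3$, H\"older's inequality gives
\[
\int_{r<T}|D|^p\le CT^{-1}e+CT^{1-6/p}e^{3/p}.
\]
For $p<3$ the last term can be omitted, since $|u|^2\le C|u|^{p-1}$. Letting $T\to\infty$ we get $D=0$, hence $u=0$.

\medskip
\underline{\it The case $p\ge p_0$} takes up the rest of the paper.

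\subsection{Helical fields}

Let $\varphi$ be the polar angle of $(x_1,x_2)$, and set
\[
\xi=(-x_2,x_1,-1),\qquad\rho=|\xi|,\qquad\theta=-(\varphi+x_3),\qquad y=(r\cos\theta,r\sin\theta).
\]
Functions annihilated by $\xi\cdot\nabla$ are functions of $y$, and $dx$ reduces to a multiple of $r\,dr\,d\theta$. For such functions $\psi,\Gamma$, odd in $\theta\in[-\pi,\pi]$, put
\[
u=[\psi,\Gamma]=\rho^{-2}(\nabla\psi\times\xi+\Gamma\xi).
\]
These are the divergence free fields invariant under the flow of $\xi$ and under ${\rm diag}(1,-1,-1)$. They have mean zero in $x_3$. With $E\psi=-\rho^2\dv(\rho^{-2}\nabla\psi)$, direct computation gives
\begin{equation}\label{id}
\begin{gathered}
u\cdot\nabla=r^{-1}(\psi_\theta\partial_r-\psi_r\partial_\theta),\qquad u\times\xi=-\nabla\psi,\qquad 2D\xi=\nabla\Gamma+2e_3\times u,\\
\curl[\psi,\Gamma]=[\Gamma,E\psi-2\rho^{-2}\Gamma].
\end{gathered}
\end{equation}
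The orthonormal frame $n_1=\nabla r$, $n_2=\nabla\theta/|\nabla\theta|$, $n_3=\xi/\rho$ has derivatives $O(1/r)$. In it, $u$ has the components $u^1=\psi_\theta/r$, $u^2=-\psi_r/\rho$, $u^3=\Gamma/\rho$.

Let $\cL=E-1-2\rho^{-2}$. Then $\cL y_2=0$, and for large $r$
\[
\cL=-\partial_r^2-\partial_\theta^2-1+O(r^{-1})\partial_r+O(r^{-2})(1+\partial_\theta^2).
\]
Let $P_1$ be the projection on the mode $\sin\theta$, and $\cL_1$ the action of $\cL$ on this mode. In $L^2(\rho^{-2}dy)$, the operator $\cL$ is coercive on the Fourier modes of order at least $2$, and $E$ on those of order at least $1$. Both commute with $\partial_\theta$. Exponential weights and local elliptic regularity therefore give the following fact.

\medskip
\noindent(L) {\it If $\cL v=\partial_\theta^kh$ on these modes, with $k\in\{0,1,2\}$ and $2\le q<\infty$, then the $W^{2-k,q}$ norm of $v$ on a unit ball is bounded by the $L^q$ norms of $h$ on unit balls, with a factor decaying exponentially in the radial distance. The same holds for $E$.}

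\subsection{The approximate problem}

We first fix a small absolute constant $\theta_0$ and a large absolute constant $K$. Then $p$ is taken large and $s=10K/p$. Then $L$ is taken large, and finally $R\ge L^{10}$ will tend to infinity.

Let $\vr(r)$ be smooth and nondecreasing, with $\vr=L$ for $r\le L$, $\vr=r$ for $r\ge2L$, and $|\vr^{(k)}|\le C_kL^{1-k}$. Set
\begin{gather*}
a=\vr^{-s},\qquad A_0=ar,\qquad\psi_0=A_0\sin\theta,\qquad\delta=r^{-0.49},\\
R_1=R^{1.2},\qquad\kappa_1=\zeta_0(r/R_1),\qquad\kappa_2=\zeta_0(r/4R_1),\qquad\cD=\{r<20R_1\}.
\end{gather*}
We write $X\lesssim Y$ if the constant depends only on $p$ and $K$. We write $X\pe Y$ if $X\lesssim\vr^\varepsilon Y$, where $\varepsilon\to0$ as $p\to\infty$; thus $1/a\pe1$. Exponents called $C$ are absolute. A quantity is {\it tiny} if it is $O(\vr^{-cK})$ with an absolute $c>0$. For functions this is meant in $L^4$ on unit balls, unless another norm is named. Outside $\cD$, read $R$ for $\vr$ in such bounds.

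We replace the stress by $S=\mu D$. Here $\mu(|D|)$ is smooth and nondecreasing, equals $(R^{-2}+|D|^2)^{(p-2)/2}$ for $|D|\le R$, is constant for $|D|\ge2R$, and satisfies $|D|\mu'\lesssim\mu$. With $f=\mu^{1/2}|D|$ we have
\[
\nabla S:\nabla D\ge\mu|\nabla D|^2,\qquad|\nabla S|\lesssim\mu|\nabla D|,\qquad|\nabla f|^2\lesssim\mu|\nabla D|^2 .
\]

Next we attach a profile $F$ to a stream function $\psi$. Write $P_1\psi=A(r)\sin\theta$. Let $\mathsf k$ be an even mollifier supported in $[-1,1]$, and put
\[
\hat A=\mathsf k*(A-A_0),\qquad\tilde A=A_0+\hat A,\qquad M=r^{-0.88}\big(1-\zeta_0(1+(r-L)L^{-0.44})\big).
\]
When $\tilde A$ is increasing, define $q$ by $q(\tilde A(r))=-\zeta_0(r/9R_1)M(r)\hat A(r)$, and set
\begin{equation}\label{abel}
\Phi(c)=\frac12\int_0^{\pi/2}(Aq)'(c\sin\phi)\,d\phi,\qquad F(c)=\Big(c^2+2\int_0^c\Phi\Big)^{1/2}.
\end{equation}
Here $Aq$ is the function $A\mapsto Aq(A)$, and $\Phi,F$ are extended as odd functions. Abel's inversion formula and the definition of $F$ give
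\[
P_1\big[\Phi(A\sin\theta)\big]=q(A)\sin\theta,\qquad FF'(c)=c+\Phi(c).
\]
Let $\sigma(r)$ be smooth, equal to $\vr^{0.4}$ for $r\le R$ and constant for $r\ge2R$, with $|\sigma^{(k)}|\lesssim\sigma\vr^{-k}$. Near the outgoing streamline $\theta=0$ we straighten $F$:
\[
F_*=F(\psi)-\zeta_0(|\theta|/\theta_0)\,\zeta_0(|\psi|/\sigma)\,(F(\psi)-\psi).
\]
Primes on $F_*$ are derivatives in $\psi$, and $\partial_rF_*$ is taken at fixed $\psi$.

The unknowns are an odd function $z$ and a field $w=[\psi_w,G]\in H^1(\Omega)$. We put
\begin{gather*}
\psi=\psi_0+z+\psi_w,\qquad U=[\kappa_2(\psi_0+z),\kappa_2F_*],\\
u=U+w,\qquad j=\curl w=[G,J].
\end{gather*}
The equations are
\begin{align}
&\kappa_1\curl u\times u+\tau w+\nabla Q=\dv S,\label{mom}\\
&(\cL+MP_1)z=\vartheta\kappa_2\big\{F_*F_*'-\psi+F_*'G+2\rho^{-2}(F_*-\psi)\label{ell}\\
&\hspace{5cm}+(1+2\rho^{-2})\psi_w-\cL\psi_0+MP_1z\big\},\nonumber
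\end{align}
with $z$ decaying at infinity. The parameters run along the following path: first $\vartheta=1$ and $R^{-1/2}\le\tau\le\infty$, then $\tau=\infty$ and $1\ge\vartheta\ge0$. For $\tau=\infty$, \eqref{mom} means $w=0$.

For $\vartheta=1$ and $r\le4R_1$ we have $u=[\psi,\Gamma]$ with $\Gamma=F_*+G$. By \eqref{id}, equation \eqref{ell} then says that $\curl U=F_*'u+\rho^{-2}\partial_rF_*\,n_1\times\xi$. Hence
\begin{equation}\label{lamb}
\curl u\times u=j\times u+\mathcal R,\qquad\mathcal R=\rho^{-2}\partial_rF_*\,(n_1\times\xi)\times u .
\end{equation}

For $\lambda\ge1$ define the wake $\cW_\lambda$ and the weight $b$ by
\begin{gather*}
\cW_\lambda=\{\lambda L^{3/2}\le r\le R^{1.1}/\lambda,\ |\theta|\le\delta/\lambda\},\qquad\cW=\cW_1,\\
b=\min\{L+|\psi_0|+(y_1)_-+r^{1/2},\ R^{1/2}\}.
\end{gather*}
In $\cD$ we have $\vr^{0.4}\lesssim b\lesssim\vr$. With $\gamma=0.47005$, consider the bounds
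\begin{align}
&|\nabla(\psi-\psi_0)|\le\rho\vr^{-1/20},\qquad|w|\le1\qquad\text{in }\cD,\tag{B1}\\
&|\hat A'|\le\vr^{-1/100}\ \ (r\le19R_1),\quad|q|\le c^{0.03},\ |q'|\le c^{-0.89},\ |q''|\le c^{-1.33},\tag{B2}\\
&\int_{\cW\cap\{T\le r\le2T\}}f^2\le T^{-\gamma}\qquad\forall T\ge L,\tag{B3}\\
&\int_{\Omega\setminus\cW}\big(b^Kf^2+b^{K/2}|j|^2\big)\le1,\tag{B4}\\
&\int_{\cD}\vr^{-10p}f^{2p}\le1,\tag{B5}
\end{align}
where $c$ is the argument of $q$.

\begin{prop}\label{apriori}
A solution of \eqref{mom}--\eqref{ell} which satisfies {\rm(B1)--(B5)} satisfies them with all right-hand sides halved.
\end{prop}

We prove this in Sections \ref{s3}--\ref{s6}. For $\tau<\infty$ the solution is smooth. Indeed $S$ is uniformly elliptic, so difference quotients give $u\in W^{2,2}_{loc}$. The higher integrability theorem for Stokes type systems with bounded measurable coefficients \cite{gm}, applied to the differentiated system, gives $u\in W^{2,q}_{loc}$ for some $q>2$. Since $u$ depends on two variables, $\nabla u$ is H\"older continuous, and Schauder theory applies.

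We collect some consequences of the bounds. Since $|D|\le f^{2/p}+R^{1-p/2}f$, (B5) and Korn's inequality give $\|\nabla u\|_{L^{2p}}\lesssim\vr^{10/p}$ on unit balls. The set where $|\nabla u|>\vr^{1/\sqrt p}$ therefore has local measure $O(\vr^{20-2\sqrt p})$. Every product of boundedly many factors $f,\mu,|\nabla u|,\vr$ has integral $O(\vr^{-5K})$ over this set. We discard this set from such integrals and write $|\nabla u|+|j|\pe1$. By Morrey's inequality, $u$ oscillates by $\pe\delta$ over distances $O(\delta)$. Distinguishing whether or not $|D|\ge\vr^{-s/2}$, we also get
\begin{equation}\label{mu}
\mu\lesssim\vr^sf^2+\vr^{-4K}.
\end{equation}
Outside $\cW$, $j$ is tiny. So is $G$, because $|\nabla G|\le\rho|j|$ and $G=0$ at $\theta=\pi$. In $\cW$ we have $|G|\pe r\delta$.

For a function $H$ on $[0,c]$, split the following integral at $\phi=\frac\pi2-\phi_0$ and integrate by parts on the longer piece. For $k=0,1$ this gives
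\[
\Big|\int_0^{\pi/2}H'(c\sin\phi)\sin^k\phi\,d\phi\Big|\lesssim\phi_0\sup_{[c/2,c]}|H'|+\frac1{c\phi_0}\sup_{[0,c]}|H| .
\]
Taking $H=Aq$ and $H=(Aq)'$, we find
\begin{equation}\label{Phi}
|\Phi|+|F-c|\lesssim c^{0.07},\qquad|\Phi'|\lesssim c^{-0.61},\qquad|F''|\lesssim c^{-1.61},\qquad|F'-1|\lesssim c^{-0.93}.
\end{equation}
Also $F(c)=c$ for $|c|\le L^{0.9}$. Hence $\mathcal N={\rm supp}\,\partial_rF_*$ lies in $\{L^2\le r\le2R,\ |\theta|\pe r^{-0.6}\}$, and
\begin{equation}\label{Fs}
\begin{gathered}
|\partial_rF_*|\lesssim r^{-0.97},\qquad|\mathcal R|\lesssim r^{-1.97},\qquad|\curl\mathcal R|\pe r^{-1.37},\\
\rho|F_*''|\lesssim\vr^{0.42}\quad\text{in }\Sigma_0=\{L\le r\le R^{1.11},\ |\theta|\le2\theta_0\}.
\end{gathered}
\end{equation}

\subsection{Estimate of the stream function}\label{s3}

An odd function of size $r$ supported in $|\theta|\le\delta$ is the $\theta$-derivative of a function of size $r\delta$. It is also the second $\theta$-derivative of a function of size $r\delta^2$. Apply (L) to $E\psi_w=J+2\rho^{-2}G$, with $q=p$ for the part of the data in $\cW$ and $q=4$ for the rest, and interpolate. We get $|w|\pe\vr^{-0.49}$, and $w$ is tiny for $r\le L^{1.4}$ and for $r\ge2R^{1.1}$.

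Adding the equation for $\psi_w$ to \eqref{ell} gives
\begin{equation}\label{GS}
(\cL+MP_1)(\psi-\psi_0)=\vartheta\kappa_2\big\{\Phi(\psi)+\mathcal H-\cL\psi_0+MP_1(\psi-\psi_0)\big\}+\text{tiny},
\end{equation}
where $\mathcal H=J+(F_*'+2\rho^{-2})G+F_*F_*'-FF'+2\rho^{-2}(F_*-\psi)$. In $\{r\ge L^{3/2},|\theta|\le\delta\}$ we have $|\mathcal H-J|\pe r\delta$. Elsewhere $\mathcal H$ is $O(\vr^{-1})$ plus tiny. Also $\cL\psi_0=O(\vr^{-1})$. As before, (L) shows that $z^\perp=\psi-A\sin\theta$ satisfies
\begin{equation}\label{crude}
|z^\perp|\pe\vr^{0.07},\qquad|\nabla z^\perp|\pe\rho\vr^{-0.49},
\end{equation}
and that $z^\perp$ is tiny in $C^1$ for $r\le L/2$. The first mode of \eqref{GS} gives $\|A''\|_{L^4}\pe\vr^{0.07}$ on unit intervals in $r\ge L/4$. Hence
\begin{equation}\label{AA}
|A(r')-\tilde A(r)|\pe\vr^{0.07}\qquad(|r'-r|\le1).
\end{equation}
With $\tilde a=\tilde A/r$, it follows that for $|\theta|\le2\delta$ and $L\le r\le4R_1$
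\begin{equation}\label{inw}
|u^1-\tilde a|+|u^2|+|u^3|\pe\delta,\qquad|\psi-\tilde A\theta|\pe r\delta^2 .
\end{equation}

Let $\zeta_\delta=\zeta_0(|\theta|/\delta)$ and $m(r)=\int\zeta_\delta\,\theta J\,d\theta$, so that $|m|\pe r\delta^2=r^{0.02}$. We say that $h$ is {\it weakly} $O(X)$ if $|\int h\phi|\lesssim X\|\phi\|_{C^3}$ for all $\phi$ supported in a unit interval, or in a unit square of the $(r,\theta)$ plane.

\begin{lem}\label{moment}
For each $T\ge L/4$ there is a constant $m_T$, with $|m_T|\pe T^{0.02}$, such that $m-m_T$ is weakly $O(T^{-0.46})$ on $|r-T|\le T^{1/2}$.
\end{lem}

\begin{proof}
We may assume $\tau<\infty$ and $L^{1.4}\le T\le2R^{1.1}$, since otherwise $m$ is tiny. Test \eqref{mom} with $V=\curl(\phi\xi/\rho^2)$, where $\phi=\chi(r)\zeta_\delta\psi$ and $\chi$ is supported in $(T/8,8T)$. By \eqref{id} and \eqref{lamb},
\[
\int\frac J{\rho^2}(\tau\phi-u\cdot\nabla\phi)=-\int\Big(\frac\Gamma{\rho^2}\,j\cdot\nabla\phi-\frac{2\phi}{\rho^4}\,u\cdot\nabla G+\mathcal R\cdot V+S:D(V)\Big).
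\]
Put $\|\chi\|_*=\|\chi\|_{C^2}+\|\chi'\|_{L^1}$, and note that $r\delta^3=r^{-0.47}$. The terms containing $\nabla\zeta_\delta$ are tiny. The last three terms are $\pe T^{-0.47}\|\chi\|_*$ by \eqref{Fs}, \eqref{mu} and (B3).

In the remaining term on the right, $|\Gamma\psi j|\rho^{-2}\pe\delta^2$ controls the part with $\chi'$. In the part with $j\cdot\nabla\psi=-u\cdot\nabla G$, we write
\[
\Gamma\,u\cdot\nabla G=u\cdot\nabla(F_*G+G^2/2)-Gu^1\partial_rF_*
\]
and integrate by parts. Both parts are again $\pe T^{-0.47}\|\chi\|_*$.

On the left, $u\cdot\nabla\psi=0$. Let $m_0=r\rho^{-2}\int\zeta_\delta\psi J\,d\theta$. Then \eqref{inw} gives $|m_0-\tilde am|\pe T^{-0.47}$ and
\[
\Big|\int(\tau\chi-\tilde a\chi')\,m_0\,dr\Big|\pe T^{-0.47}\|\chi\|_* .
\]
Given a test function $\phi_1$ on a unit interval near $T$, solve $\tau\chi-\tilde a\chi'=\phi_1/\tilde a$ with $\chi=0$ to the right of the interval, and cut $\chi$ off on $[T/4,T/2]$. Then $\|\chi\|_*\pe\|\phi_1\|_{C^3}$, uniformly in $\tau$. The cutoff contributes the integral of $\phi_1$ against
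\[
c\,\tilde a^{-2}\exp\Big(-\int_{T/2}^r\tau/\tilde a\Big),
\]
where $c$ does not depend on $\phi_1$ and $|c|\pe T^{0.02}$. Near $T$ the derivative of this function is $\pe T^{-0.98}$. We let $m_T$ be its value at $T$.
\end{proof}

\begin{lem}\label{amp}
The bounds {\rm(B1)} and {\rm(B2)} hold with halved right-hand sides.
\end{lem}

\begin{proof}
Let $L_0=L-L^{0.44}$. For $r\le L_0+2$ we have $|\psi|<\tilde A(L)$ by \eqref{crude} and \eqref{AA}, so the right side of \eqref{GS} is tiny. Thus $A-A_0$ is a multiple of $r$ there, up to a tiny error. In particular $\hat A'(L_0)-\hat A(L_0)/L_0$ is tiny. For $r\ge9R_1$, $\psi-\psi_0$ is tiny, by exponential decay beyond the support of $\kappa_2$.

In between, \eqref{Phi} and \eqref{crude} give
\[
|\Phi(\psi)-\Phi(A\sin\theta)|\pe(r|\sin\theta|)^{-0.61}r^{0.07}.
\]
Also $P_1\mathcal H=(m/\pi+O(r^{-0.46}))\sin\theta$. We mollify the first mode of \eqref{GS}. By \eqref{AA}, (B2) and the evenness of $\mathsf k$, the terms $q(A)$ and $M(A-A_0)$ on the right cancel up to $O(r^{-0.46})$. Hence
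\begin{equation}\label{ode}
-\hat A''+M\hat A=\vartheta\kappa_2\,\mathsf k*m/\pi+O(r^{-0.46})\qquad\text{on }[L_0,9R_1].
\end{equation}

Choose a compactly supported $H\ge0$ on $[0,\infty)$ with $H'(0)=0$, $H''<0$ on $[0,2]$, and $H''\le\frac12$ everywhere. For $0<\beta<1$ put
\[
\Theta=r^\beta+L^\beta H\big((r-L_0)L^{-0.44}\big).
\]
Then $-\Theta''+M\Theta\gtrsim r^{\beta-0.88}$ and $\Theta'(L_0)<\Theta(L_0)/L_0$. By the maximum principle, $|\hat A|\pe r^{0.9}$. For $r\le L^{1.4}$ we get $|\hat A|\lesssim r^{0.42}$, since the effect of the wake is exponentially small there. In that range \eqref{ode} gives $|\hat A''|\lesssim r^{-0.46}$.

For $T\ge2L$, Lemma \ref{moment} turns \eqref{ode} on $|r-T|\le T^{1/2}/2$ into
\[
-\hat A''+M(T)\hat A={\rm const}+O(T^{-0.46}).
\]
This interval is much longer than $M(T)^{-1/2}=T^{0.44}$. So in its middle half $\hat A$ differs from a constant by $O(T^{0.42})$. In all cases we obtain
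\begin{equation}\label{hatA}
|\hat A|\pe\vr^{0.9},\qquad|\hat A'|\lesssim\vr^{-0.02},\qquad|\hat A''|\lesssim\vr^{-0.46}.
\end{equation}
Consequently $|q|\pe c^{0.02}$, $|q'|\pe c^{-0.9}$ and $|q''|\pe c^{-1.34}$. Where $M$ is switched on, we use $|\hat A|\lesssim L^{0.42}$ for this. Together with \eqref{crude} and the bound for $w$, the lemma follows.
\end{proof}

These estimates and \eqref{ell} also give
\begin{equation}\label{ua}
|u|+|\curl U|\lesssim a\qquad\text{in }\cD .
\end{equation}
If $\tau=\infty$, then $u=U$, and the Calder\'on-Zygmund inequality bounds $\nabla u$ by a multiple of $a$ in every local $L^q$ norm with $q<\infty$. As $a^p=\vr^{-10K}$, this improves (B3)--(B5). From now on $\tau<\infty$ and $\vartheta=1$.

The next lemma shows that no streamline is trapped. We write $\langle t\rangle=(1+t^2)^{1/2}$.

\begin{lem}\label{geo}
For $r\le3R_1$ there is an even Lipschitz function $t$ such that, with $\Pi=(a^2t^2+A_0'^2)^{1/2}$,
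\[
\tfrac a2\le u\cdot\nabla t\le2a,\qquad|t-y_1|\lesssim\rho\vr^{-0.04},\qquad|\nabla t|\lesssim\rho,\qquad|\nabla\psi|=\Pi\,(1+O(\vr^{-0.01})).
\]
Moreover $|\psi_r|\lesssim a$ where $|\sin\theta|\ge\theta_0/4$.
\end{lem}

\begin{proof}
Fix $T\ge L/4$. Let $v(\theta)$, orthogonal to $\sin\theta$, solve $-v''-v=(1-P_1)h_T$. Here $h_T$ is the sum of $\Phi(\tilde A(T)\sin\theta)$ and the distribution $\phi\mapsto m_T\phi'(0)$. Away from $\theta=0$ we have $|v'|+|v''|\pe T^{0.07}$.

On $|r-T|\le T^{0.1}$, the function $\Phi(\psi)+\mathcal H-h_T$ is weakly $O(T^{-0.4})$, by \eqref{Phi} and Lemma \ref{moment}. The Green function of $-\partial_r^2-\partial_\theta^2-1$ on the higher modes decays exponentially. So $z^\perp-v$ is $O(T^{-0.4})$ in a negative Sobolev norm on $|r-T|\le5$.

The first mode shows that $(A-A_0)''+P_1h_T/\sin\theta$ is weakly $O(T^{-0.46})$. Mollifying and using \eqref{hatA}, we get $P_1h_T=O(T^{-0.46})$. Therefore
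\[
d=\psi-\psi_0-\big(\hat A(T)+\hat A'(T)(r-T)\big)\sin\theta-v(\theta)
\]
is $O(T^{-0.4})$ in a negative norm. Where $|\sin\theta|\ge\theta_0/8$, we also have $(\partial_r^2+\partial_\theta^2+1)d=O(T^{-0.4})$ in $L^4$. By interior regularity, $d=O(T^{-0.4})$ in $C^1$ where $|\sin\theta|\ge\theta_0/4$.

Put $n=\mathsf k*\psi_\theta(\cdot,\frac\pi2)$. In that region we conclude
\begin{gather*}
|\psi_r-A_0'\sin\theta|\lesssim r^{-0.02},\qquad|\psi_\theta-A_0\cos\theta-n|\lesssim r^{-0.4}+r^{0.91}|\cos\theta|,\\
|n|\pe r^{0.07},\qquad|n'|\lesssim r^{-0.4}.
\end{gather*}
There $t=y_1+n/a$ has the required properties, by \eqref{id}.

For $|\sin\theta|\le\theta_0/2$ take $t={\rm sign}(y_1)(r^2-\psi^2/a^2)^{1/2}$. It has the required properties by \eqref{crude}, \eqref{hatA} and $u\cdot\nabla\psi=0$. For $r\le L/2$, $\psi$ is a multiple of $y_2$ up to a tiny error, and $|\nabla y_2|^2=1+y_1^2$; there we take $t=y_1$.

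On the overlaps these functions differ by $O(r^{0.96})$. The derivatives along $u$ of a partition of unity in $\theta$ and $r/L$ are $O(a/r)$ there. So they can be patched together.
\end{proof}

\subsection{A weighted inequality for the vorticity}

Let $\kappa_3=\zeta_0(2r/R_1-3)$, which equals $1$ on ${\rm supp}\,\kappa_1$. With a large absolute constant $C_0$, put
\[
g=\kappa_3\exp(-C_0\,{\rm arsinh}\,t)+1-\kappa_3 .
\]
Then $\vr^{-C}\lesssim g\lesssim\vr^C$ in $\cD$. The letter $\Lambda$ denotes a function with $\Lambda\pe1$ in $\Sigma_0$ and $\Lambda\lesssim\vr^C$ elsewhere.

\begin{lem}\label{ens}
Let $\zeta$ be an even helical Lipschitz function, constant outside $\cD$, with $0\le\zeta\le1$ and $|\nabla\zeta|^2\lesssim\vr^2\zeta$. Put $\zeta_+=(\kappa_1u\cdot\nabla\zeta-\tau\zeta/2)_+$. Then
\begin{multline*}
\int g\zeta\big(\mu|\nabla D|^2+\tau|j|^2\big)+\int\kappa_1g|j|^2\Big((u\cdot\nabla\zeta)_-+\frac{a\zeta}\rho\Big)\\
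\lesssim\int_{\cD}g\Lambda\Big\{f^2\Big(\vr^{0.84}\zeta+\frac{|\nabla\zeta|^2}\zeta\Big)+\zeta_+\Big(|j|^2+\frac{G^2}{\rho^2}\Big)+\vr^{-1.3}\zeta\,1_{\mathcal N}\Big\},
\end{multline*}
up to an error $O(\vr^{-3K})$ for each dyadic annulus in $\cD$ which meets ${\rm supp}\,\zeta$.
\end{lem}

\begin{proof}
The $\xi$-component of \eqref{mom} is
\begin{equation}\label{sw}
\kappa_1u\cdot\nabla\Gamma+\tau G=\dv(S\xi),\qquad u\cdot\nabla\Gamma=u\cdot\nabla G+u^1\partial_rF_* .
\end{equation}
By \eqref{id}, $2D\xi=\nabla G+O(\rho a)$. Testing \eqref{sw} with $\chi G$, where $\chi\ge0$, gives
\begin{multline}\label{Gest}
\int\chi\big(\tfrac14\mu|\nabla G|^2+\tau G^2\big)-\frac12\int G^2\,u\cdot\nabla(\kappa_1\chi)\\
\lesssim\int\mu\Big(\chi\rho^2a^2+G^2\frac{|\nabla\chi|^2}\chi\Big)+\int\chi|G||\partial_rF_*| .
\end{multline}
By Lemma \ref{geo}, $|u\cdot\nabla\log\Pi|+a/\rho\le Ca/\langle t\rangle$ with an absolute $C$. So $g/\Pi^2$ decreases along $u$ on ${\rm supp}\,\kappa_1$. Also $|u\cdot\nabla\kappa_1|\ll\tau$. Taking $\chi=\kappa_3g\zeta/\Pi^2$, we see that
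\begin{equation}\label{tG}
\tau\int\kappa_3\,g\zeta\,G^2/\Pi^2
\end{equation}
is bounded by the right side of the lemma. This remains true with an additional factor $\vr^\varepsilon$ in the integrand.

Let $u_m=u-\Gamma\xi/\rho^2$, so that $|u_m|=|\nabla\psi|/\rho$, and define
\[
\bB=I+\kappa_3\Big(\frac{\Pi^2}{|\nabla\psi|^2}-1\Big)\frac{u_m\otimes u_m}{|u_m|^2}.
\]
Then $|\bB-I|\lesssim\vr^{-0.01}$ and $|\nabla\bB|\lesssim(|\nabla u|+a)\rho/\Pi$. By \eqref{lamb}, the curl of \eqref{mom} is
\[
\kappa_1(u\cdot\nabla j-j\cdot\nabla u)+\nabla\kappa_1\times(j\times u)+\tau j=\curl(\dv S-\mathcal R).
\]
We multiply by $\chi\bB j$, now with $\chi=g\zeta$. The second term is absorbed by the third, and $\mathcal R$ is covered by \eqref{Fs}. The first term gives
\[
-\frac12\int u\cdot\nabla(\kappa_1\chi)\;j\cdot\bB j-\frac12\int\kappa_1\chi\,\bB'(j,j),
\]
where $\bB'$ is the Lie derivative of the bilinear form $\bB$ along $u$. We have $|\bB'|\lesssim|\nabla u|+a$. In particular, the set discarded above contributes only to the error, whatever the size of $\tau$.

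The vectors $\xi,u_m$ span the tangent planes of the level sets of $\psi$. On ${\rm supp}\,\kappa_1$ they satisfy $\bB(\xi,\xi)=\rho^2$, $\bB(u_m,u_m)=\Pi^2/\rho^2$ and $\bB(\xi,u_m)=0$. The Lie derivative along $u$ of $\xi$ is zero, and that of $u_m$ is $-(u\cdot\nabla(\Gamma/\rho^2))\xi$. Hence
\[
\bB'(\xi,\xi)=u\cdot\nabla\rho^2,\qquad\bB'(u_m,u_m)=u\cdot\nabla(\Pi^2/\rho^2),\qquad\bB'(\xi,u_m)=\rho^2u\cdot\nabla(\Gamma/\rho^2).
\]
The component of $j$ normal to these planes has size $|u\cdot\nabla G|/|\nabla\psi|$. Using \eqref{sw}, we obtain
\[
\kappa_1|\bB'(j,j)|\le\frac{C\kappa_1a}{\langle t\rangle}|j|^2+C\kappa_3(|\nabla u|+a)|j|\,\frac{\rho|\nabla S|+\tau|G|+|\partial_rF_*|}\Pi ,
\]
with an absolute $C$. The first term is absorbed by $-u\cdot\nabla g$ if $C_0$ is large. The second is handled by Young's inequality, \eqref{mu} and \eqref{tG}.

Finally, $\curl j=-\Delta u-\curl\curl U$, and two integrations by parts give
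\[
\int\chi\dv S\cdot\Delta u=\int\chi\,\nabla S:\nabla D+O\Big(\int|\nabla\chi||\nabla S||\nabla u|\Big).
\]
Recall that $|\nabla^2u|\lesssim|\nabla D|$ and that $\bB-I$ is small. Thus
\begin{multline*}
\int\dv S\cdot\curl(\chi\bB j)\le-\frac12\int\chi\mu|\nabla D|^2\\
+C_p\int\mu\Big(\chi|\nabla\curl U|^2+\chi|\nabla\bB|^2|j|^2+\frac{|\nabla\chi|^2}\chi(|\nabla u|^2+|j|^2)\Big).
\end{multline*}
In $\Sigma_0$ we have $\rho/\Pi\pe1$, and $|\nabla\curl U|\pe\vr^{0.42}$ by \eqref{Fs}. In the rest of $\cD$ these quantities are $O(\vr^C)$. Outside $\cD$ the last integrand vanishes. Now \eqref{mu} completes the proof.
\end{proof}

\subsection{The dissipation outside the wake}

We use two local inequalities on a ball $B$ of radius $\ell$. The first is the interior div-curl estimate
\begin{equation}\label{bs}
\avg_B|\nabla u|\lesssim\sup_{B^*}|u|+\sum_{2^k\ell\le\theta_0/4}\Big(\avg_{2^kB}|\curl u|^2\Big)^{1/2},
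\end{equation}
where $B^*$ is the concentric unit ball. The second is Poincar\'e's inequality for $f$. Since $|D|\le2\avg_B|\nabla u|$ on half of $B$, it gives
\begin{equation}\label{poi}
\avg_B|\nabla u|\le\vr^{-s/2}\quad\Longrightarrow\quad\int_Bf^2\lesssim\ell^2\int_B\mu|\nabla D|^2+\vr^{-4K}\int_B|\nabla u|^2 .
\end{equation}
Below, $\delta$ stands for $T^{-0.49}$ when $r$ is comparable to $T$.

\begin{lem}\label{thin}
There is an absolute $\eta>0$ with the following property. Let $L^{1.4}\le T\le R^{1.105}$ and $\ell=\delta T^{-2\eta}$. For balls of radius $\ell$ with $r\sim T$ and $|\theta|\le\theta_0/2$, the right side of \eqref{bs} is $o(T^{-s/2})$.
\end{lem}

\begin{proof}
For $r_0\sim T$ and $c=T^{0.51-4\eta}$, apply Lemma \ref{ens} with
\[
\zeta=\big(1-\zeta_0(|\psi|/c)\big)\,\zeta_0(|\theta|/\theta_0)\,\big(1-\zeta_0(r/T^{0.9})\big)\,\zeta_0\big((r-r_0)/\ell\big).
\]
The support of $\zeta$ misses $\mathcal N$, and meets $\cW$ only where $r\gtrsim T^{1-9\eta}$. The function $\zeta_+$ is supported outside $\cW$, where $j$ and $G$ are tiny. By (B3), the right side is $\pe g(T)\,T^{C\eta-\gamma}\delta^{-2}$, where $g(T)$ is the size of $g$ at $r=T$, $\theta=0$.

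We use the term with $(u\cdot\nabla\zeta)_-$ on the left. Since $T^{-\gamma}=T\delta^3\,T^{-0.00005}$, for small $\eta$ it gives
\[
\int_{|r-r_0|\le\ell}\int_{|\theta|\le\theta_0}|j|^2\,d\theta\,dr\pe\ell\,\delta T^{-4\eta}.
\]
Here the part where $|\psi|\le2c$ has been estimated directly by $|j|\pe1$. So the mean of $|j|^2$ over each ball $2^kB$ is $\pe T^{-2\eta}$. By \eqref{ua}, the right side of \eqref{bs} is $O(T^{-\eta/2}+a\log T)$.
\end{proof}

\begin{lem}\label{out}
The bound {\rm(B4)} holds with right-hand side $\frac12$, and $\mu|\nabla D|^2$ is tiny in $L^1$ outside $\cW$.
\end{lem}

\begin{proof}
Fix $\lambda\ge1$. We cover the complement of $\cW_\lambda$ by the region $\{r\ge R^{1.1}/\lambda\}$, where we set $T=R^{1.1}$, and by pieces on which $\vr\sim T$ and $b$ is essentially constant. There are $O(\log T)$ pieces for each dyadic $T$. To each we assign a weight $\zeta$, equal to $1$ on a neighbourhood of it:
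\begin{itemize}
\item[(a)] for $r\ge R^{1.1}/\lambda$, take $(1-\zeta_0(4\lambda r/R^{1.1}))^N$ with $N$ large;
\item[(b)] where $y_1\le-\max(L,|\psi_0|)$, take $\kappa_3(1-\zeta_0(-t/c))$, with $c$ a small multiple of $|y_1|$;
\item[(c)] where $r\le\lambda L^{3/2}$ and $|\psi_0|+(y_1)_-\le2L$, take $\kappa_3\zeta_0(t/4\lambda L^{3/2})$;
\item[(d)] in the remaining pieces $|\psi|\gtrsim T^{1/2}$; take $\kappa_3(1-\zeta_0(|\psi|/c))\zeta_0(t/8T)$, with $c$ a small multiple of $|\psi|$.
\end{itemize}
In (b)--(d) we have $\zeta_+=0$. In (a) we have $\zeta_+\lesssim(\tau T)^{1-N}$, which is negligible.

The support of $\zeta$ misses $\mathcal N$ and $\cW_{C\lambda}$. It meets $\cW$ only where $r\sim T$, and there $|\nabla\zeta|^2\lesssim\delta^{-2}\zeta$; constants may now depend on $\lambda$. On the support, $b$ is at least a multiple of $a$ times its value on the given piece. Since also $b\gtrsim\vr^{0.4}$, (B4) shows that the part of the support outside $\cW$ contributes $O(T^Cb^{-K})$ to the right side of Lemma \ref{ens}.

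We first treat $\cW\setminus\cW_\lambda$. There $b\sim b_T=\min(L+T^{0.51-s},R^{1/2})$. We claim that for all $k\ge0$ and all $\lambda$
\begin{equation}\label{iter}
\int_{(\cW\setminus\cW_\lambda)\cap\{r\sim T\}}f^2\lesssim T^{-\gamma-k\eta}+T^Cb_T^{-K},
\end{equation}
with constants depending on $k$ and $\lambda$. For $k=0$ this is (B3).

Assume \eqref{iter} for $k$ and all $\lambda$. In $\cW\cap\{r\sim T\}$ we have $g\sim g(T)$ and $\Lambda\pe1$. So Lemma \ref{ens} bounds the integral of $\mu|\nabla D|^2$ near our piece by $T^\varepsilon\delta^{-2}$ times the right side of \eqref{iter}, plus $T^Cb_T^{-K}$. By Lemma \ref{thin} we may apply \eqref{poi} with $\ell=\delta T^{-2\eta}$. This gains the factor $T^{-4\eta}$ and proves \eqref{iter} for $k+1$. For a large fixed $k$ only the last term in \eqref{iter} remains.

Now apply Lemma \ref{ens} once more, to any piece of the complement of $\cW_2$. It gives
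\[
\int_{\rm piece}\big(\mu|\nabla D|^2+|j|^2\big)\lesssim T^Cb^{-K}.
\]
Take balls of radius $\ell=T^{-C-1}$ centred outside $\cW$. In \eqref{bs}, the scales above $\delta T^{-2\eta}$ are controlled by Lemma \ref{thin}, or by the smallness of $j$ away from $\cW$. The smaller scales are controlled by the last bound, since $K$ is large.

Hence \eqref{poi} applies and gives $\int f^2\lesssim T^{-1}b^{-K}$ on the part of the piece outside $\cW$. In the unbounded piece we use $\|\nabla w\|_2=\|j\|_2\lesssim R^C$ for the last term of \eqref{poi}. Summing over the pieces, we find that the left side of (B4) is $O(L^{-1/2})$.
\end{proof}

\subsection{The dissipation in the wake}\label{s6}

Let $L^{1.4}\le T\le R^{1.105}$. Apply Lemma \ref{ens} with a bump function of $r/T$ multiplied by $\zeta_0(|\theta|/\theta_0)$. In $\cW$ we have $\zeta_+\lesssim1/T$, so
\begin{equation}\label{Z}
\int_{r\sim T,\,|\theta|\le\theta_0}\mu|\nabla D|^2\pe T\delta .
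\end{equation}
With Lemma \ref{out}, this bounds $f$ by $O(\vr)$ in $H^1$ on unit balls. The two-dimensional Sobolev inequality then improves (B5). Ladyzhenskaya's inequality in the variables $(r,\theta)$, together with (B3), gives
\begin{equation}\label{S2}
\int_{r\sim T,\,|\theta|\le\theta_0/2}|S|^2\pe T^{-1}\cdot T\delta^3\cdot T\delta=T\delta^4 .
\end{equation}

It remains to improve (B3). Put $\varepsilon_1=10^{-4}$, and suppose first that $\tau T\ge T^{\varepsilon_1}$. We let the radial cutoff start with a high power, as in (a) above. Then $\zeta_+$ is negligible in $\cW$, and the right side of \eqref{Z} improves to $T^{0.84-\gamma}+T^{0.1}$. Lemma \ref{thin} and \eqref{poi} bound the dissipation by $T^{-0.98}$ times this, which is $o(T^{-\gamma})$.

From now on $\tau T\le T^{\varepsilon_1}$ and $T\ge L^{3/2}/2$. We write $\partial_ru$ for $(\partial_ru^1,\partial_ru^2,\partial_ru^3)$.

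\begin{lem}\label{dr}
For $T^{0.995}\le T'\le16T$, the $L^2$ norm of $\partial_ru$ on $\{r\sim T',|\theta|\le\theta_0/2\}$ is $\pe T^{\varepsilon_1}$.
\end{lem}

\begin{proof}
Let $\chi$ be the square of a bump function of $r/T'$, multiplied by $\zeta_0(2|\theta|/\theta_0)^2$. Put $X^2=\int\chi|\partial_ru|^2$, and test \eqref{mom} with $V=[\chi\psi_r,\chi\Gamma_r]$. We have
\begin{align*}
V^i&=\chi\partial_ru^i+O(\chi a/r+|\nabla\chi||u^2|),\\
(u\cdot\nabla u)^i&=u^1\partial_ru^i+(\rho/r)\,u^2\partial_\theta u^i+O(a^2/r).
\end{align*}
The main term is $\int\chi u^1|\partial_ru|^2\ge caX^2$.

The divergence and the curl of $u$ give $|\partial_\theta u^i|\lesssim a+|j|+|\partial_ru|$. Since $u^2=0$ at $\theta=0$, they also give
\begin{equation}\label{u2}
|u^2|\le C\Big|\int_0^\theta\big(|\partial_ru|+a/r\big)\,d\theta'\Big| .
\end{equation}
Recall that $|u^2|\pe\delta$, and that $j$ is tiny for $|\theta|>\delta$. Therefore
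\[
\int\chi|u^2||\partial_\theta u^i||\partial_ru^i|\le(C\theta_0a+T'^{\,\varepsilon}\delta)X^2+T'^{\,\varepsilon}X ,
\]
with an absolute $C$. For small $\theta_0$ the quadratic part is absorbed.

The other convective terms are $\pe1+X$. To see this, use \eqref{u2}, and use $|u^2|\lesssim a/r$ where $\partial_\theta\chi\ne0$ (Lemma \ref{geo}). The damping term is $\pe\tau T'(1+X)$.

Finally, $D(V)=\chi\partial_rD$ up to an error $\pe1/r$ in $\cW$ and an error of polynomial size outside $\cW$. Also $S:\partial_rD$ is the $r$-derivative of a function bounded by $f^2$. So the viscous term is $\pe T'^{-1-\gamma}$, and the lemma follows.
\end{proof}

We now derive an entropy inequality for the speed. For $r\ge L$ put $\hat w=\hat w^1n_1+G\xi/\rho^2$, where
\[
\partial_\theta\hat w^1=-r\rho^{-2}(J+2\rho^{-2}G),\qquad\hat w^1(r,\pi)=0 .
\]
Then $\curl\hat w=j$, and $\hat w$ is tiny outside $\cW$. By symmetry, $w-\hat w$ is the gradient of a helical function. Thus
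\begin{equation}\label{mom2}
u\cdot\nabla u+\nabla\pi+\tau\hat w=\dv S
\end{equation}
with a helical pressure $\pi$.

Let a bar denote the average in $\theta$ over the margin $\delta<|\theta|<2\delta$. Put
\[
k=|u|^2/2,\qquad h=k-\bar k,\qquad\pi_1=\pi-\bar\pi .
\]
In the margin, $\nabla(k+\pi)=\dv S-j\times u-\tau\hat w$ is tiny in $L^1$, by Lemma \ref{out}. Hence $h+\pi_1$ is tiny in $L^1$ there, and so is $(\bar k+\bar\pi)'$. Multiplying \eqref{mom2} by $u$, we get
\begin{equation}\label{heq}
u\cdot\nabla h=\dv(Su)-f^2-\tau u\cdot\hat w-u\cdot\nabla\pi_1+\text{tiny}.
\end{equation}

For $|\theta|\le2\delta$ we have $|h|\pe\delta$. There $|\partial_\theta(\hat w^1-u^1)|\pe\delta+|\partial_ru|$, because $\curl u\cdot\xi-J=F_*'\Gamma$. With \eqref{inw} this gives
\begin{equation}\label{damp}
|u\cdot\hat w-h|\pe\delta^2+\int_{|\theta|\le2\delta}|\partial_ru|\,d\theta+\text{tiny}.
\end{equation}

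The next norms are taken in $L^2$ on a dyadic piece of $\{|\theta|\le2\delta\}$ at a radius $r\in[T^{0.995},16T]$. Lemma \ref{dr} and \eqref{u2} give
\[
\|u\cdot\nabla u\|+\|\bar k'\|\pe T^{\varepsilon_1}.
\]
Apply Ne\v cas' inequality $\|\pi-\avg\pi\|_{L^2}\lesssim\|\nabla\pi\|_{H^{-1}}$ to \eqref{mom2} on cubes of side comparable to $\delta$. Together with \eqref{S2}, it gives
\[
\|S\|+\|\pi_1\|\pe r^{1/2}\delta^2+\delta T^{\varepsilon_1}\lesssim r^{-0.48}.
\]
Consequently
\begin{equation}\label{err}
\big(\|S\|+\|\pi_1\|\big)\big(\|u\cdot\nabla u\|+\|\bar k'\|\big)\lesssim r^{-0.479}.
\end{equation}

Let $\cE$ be even and convex with $\cE(0)=0$. Multiply \eqref{heq} by $\chi(r)\zeta_\delta\,\cE'(h)$ and integrate by parts, also in the term with $\pi_1$. We use
\[
Su\cdot\nabla h=2\mu|Du|^2-Su\cdot(u\cdot\nabla u+\bar k'n_1),\qquad u\cdot\nabla h=u\cdot(u\cdot\nabla u)-u^1\bar k' .
\]
By \eqref{err}, the unsigned terms containing $\cE''$ are at most $r^{-0.479}\sup\cE''$ on each dyadic piece, up to a constant. The same holds for the terms with $\nabla\zeta_\delta$, since $|u\cdot\nabla\zeta_\delta|\pe1$ and $h=-\pi_1+\text{tiny}$ in the margin. In the damping term we use $h\cE'(h)\ge0$ and \eqref{damp}. Together with the remaining terms it contributes at most $r^{-0.46}\sup|\cE'(h)|$. For $0\le\chi\le1$ with $|\chi'|\lesssim1/r$ we obtain
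\begin{multline}\label{entropy}
\int\zeta_\delta\big(2\chi\cE''(h)\,\mu|Du|^2-\cE(h)\,u^1\chi'\big)\\
\lesssim\sum_r\big(r^{-0.479}\sup\cE''+r^{-0.46}\sup|\cE'(h)|\big),
\end{multline}
where $r$ runs over the dyadic radii in ${\rm supp}\,\chi$.

First take $\cE=(h^2+\lambda_0^2)^{1/2}-\lambda_0$ with $\lambda_0=T^{-0.493}$. Let $\chi$ rise from $0$ to $1$ near $r=T^{0.995}$, and decrease linearly to $0$ on $[T/4,16T]$. The rise costs $\pe(T^{0.995})^{0.02}=T^{0.0199}$, since $|h|\pe\delta$. The right side of \eqref{entropy} is $O(T^{0.017})$. Hence
\[
\frac1T\int_{T/4\le r\le16T}\zeta_\delta\,\cE(h)\pe T^{0.0199}.
\]
Since $h^2\lesssim\lambda_0^2+|h|\cE(h)$, we get
\[
\frac1T\int_{T/4\le r\le16T}\zeta_\delta\,h^2\pe\lambda_0^2\,T\delta+\delta\,T^{0.0199}\lesssim T^{-0.4701}.
\]
Next take $\cE=h^2/2$, and let $\chi$ be a bump function of $r/T$. Then \eqref{entropy} gives
\begin{equation}\label{Du}
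\int_{T\le r\le2T,\,|\theta|\le\delta}\mu|Du|^2\pe T^{-0.4701}.
\end{equation}

It remains to control the shear of the swirl. We use \eqref{Gest} with
\[
\chi=r^{-1}\,\zeta_0(|\theta|/\theta_0)\,\big(1-\zeta_0(r/L^{1.2})\big)\,\zeta_0(r/2T).
\]
This weight decreases along $u$, except where $G$ is tiny. By \eqref{mu}, $\mu a^2\lesssim\vr^{-s}f^2+\vr^{-4K}$. So (B3) bounds the first term on the right of \eqref{Gest} by $\sum_{r\le4T}r^{1-\gamma-s}\lesssim T^{1-\gamma-s}$. The other terms are $O(1)$, by $|G|\pe r\delta$ and \eqref{Fs}. Therefore
\begin{equation}\label{swirl}
\int_{T\le r\le2T,\,|\theta|\le\delta}\mu\big(\rho^{-2}|\nabla G|^2+a^2\big)\lesssim T^{-\gamma-s},
\end{equation}
with no loss of $T^\varepsilon$.

In the frame $n_i$, every entry of $D$ except $D_{12}$ and $D_{23}$ is $O(|\partial_ru|+a/r)$. By \eqref{id} and \eqref{inw},
\[
|D|^2\lesssim a^{-2}|Du|^2+\rho^{-2}|\nabla G|^2+a^2+|\partial_ru|^2 .
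\]
Moreover, $\int\mu|\partial_ru|^2\pe T^{-0.479}$ on our region, by \eqref{mu}, the bound for $\|f^2\|$ which gave \eqref{S2}, and Lemma \ref{dr}. With \eqref{Du} and \eqref{swirl} we arrive at
\[
\int_{\cW\cap\{T\le r\le2T\}}f^2\lesssim T^{\varepsilon-0.4701}+T^{-\gamma-s}.
\]
For $p$ large and then $L$ large, the left side is at most $\frac12T^{-\gamma}$. This completes the proof of Proposition \ref{apriori}.

\subsection{Existence and passage to the limit}

Fix $R$. We work with pairs $(z,w)\in C^1(\overline{\cD})\times W^{1,4}(\cD)$ having our symmetries, with $\dv w=0$. We restrict to the open set on which (B1) and (B2) hold strictly with doubled right-hand sides. There $\tilde A$ is increasing, so $F$ is defined.

Given such a pair, we first solve \eqref{ell} for a new $z$, with the right side evaluated at the given pair. This is possible because $\cL\ge0$, as $\cL y_2=0$, and because $M>0$ for $r>L$. The new $z$ lies in $W^{3,4}_{loc}$. From it, the given $\psi_w$ and the given $F$, we form $U\in W^{2,4}$.

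Next we solve \eqref{mom} for a new $w\in H^1(\Omega)$, with the convective term evaluated at $U$ plus the given $w$. This problem is strongly monotone. It has a unique solution, which has our symmetries and depends continuously on the data. Testing with $w$ and with difference quotients of $w$ bounds $\|w\|_{H^2}+\tau\|w\|_2^2$ uniformly in $\tau$.

All functions depend on two variables. So we have defined a compact map, continuous along the whole path of parameters, including $\tau=\infty$. Its fixed points solve \eqref{mom}--\eqref{ell}. The set of fixed points is bounded in $H^2$ on bounded sets of data, and the quantities in (B1)--(B5) are continuous on it.

The fixed points satisfying (B1)--(B5) form a compact set. By Proposition \ref{apriori}, this set is relatively open among all fixed points. Its Leray-Schauder index is therefore constant along the path. At $\vartheta=0$, $\tau=\infty$ the map is identically zero, and $(0,0)$ satisfies (B1)--(B5), so the index is $1$. Hence there is a solution $u_R$ with $\vartheta=1$ and $\tau=R^{-1/2}$.

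On $\{r<R\}$ this solution satisfies
\[
u_R\cdot\nabla u_R+R^{-1/2}w+\nabla\pi_R=\dv S,\qquad|w|\le1,\qquad\big|u_R-[\psi_0,\psi_0]\big|\lesssim\vr^{-1/20}.
\]
By (B5), \eqref{Z} and Lemma \ref{out}, the fields $u_R$ are bounded in $W^{1,2p}_{loc}$ and $\mu^{1/2}D$ is bounded in $H^1_{loc}$. Along a sequence $R\to\infty$, therefore, $u_R\to u$ locally uniformly and $D(u_R)\to D(u)$ almost everywhere. The stresses are bounded in $L^2_{loc}$, so they converge in $L^1_{loc}$ to $|D(u)|^{p-2}D(u)$. Thus $u$ is a continuous helical weak solution of \eqref{pl}, with mean zero in $x_3$.

The field $[\psi_0,\psi_0]$ has size comparable to $a=\vr^{-s}$, and $s<1/20$. So $|u|$ is comparable to $(1+r)^{-s}$. Summing (B3) over dyadic $T$ and adding (B4), we get $\int_\Omega|D(u)|^p<\infty$ by Fatou's lemma. A rigid motion which is periodic in $x_3$ with mean zero vanishes. Korn's inequality on unit cylinders therefore gives $\nabla u\in L^p(\Omega)$. Hence $u\in\mathcal C_p$, and the theorem is proved. \hfill$\blacksquare$

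\end{document}
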